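\documentclass[oneside,reqno]{amsart}
\usepackage[totalheight=22.5 true cm, totalwidth=16 true cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kb}{\overline{k}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\red}{\mathrm{red}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
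\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Regsing}{RegSing}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dlog}{dlog}

\title[Regular singular fundamental groups over arbitrary fields]{Regular singular fundamental groups of curves over arbitrary fields of characteristic zero and a Gasch\"utz Lemma for proalgebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bell and Wibmer showed that the regular singular fundamental group of a punctured projective line is a free proalgebraic group if the field of constants is countable and algebraically closed of characteristic zero. We determine this group over every field of characteristic zero, for every pointed affine hyperbolic curve other than a once punctured elliptic curve. Together with its Picard--Vessiot torsor, it is characterized by a universal property in which no differential equation occurs. The main step is an exact solvability criterion for regular singular embedding problems with prescribed singularities and prescribed torsor. We also prove the Gasch\"utz Lemma for proalgebraic groups conjectured by Bell and Wibmer. As a consequence, the group of the line with finitely many, but at least three, punctures is free if and only if the field of constants is algebraically closed.
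\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a field of characteristic zero and let $C$ be a smooth projective geometrically connected curve of genus $g$ over $k$. Fix a non-empty, possibly infinite, set $S$ of closed points of $C$ and a base point $x\in C(k)$ outside $S$. Let $n$ be the number of geometric points above $S$, and put
$$X=C\smallsetminus S,\qquad d=2g+n-1.$$
The vector bundles on $X$ with a regular singular connection form a tannakian category $\Regsing(X)$. The fibre at $x$ identifies it with the category of representations of a proalgebraic group $\Gamma_S$ over $k$. For $k=\C$ and $S$ finite, the Riemann--Hilbert correspondence says that $\Gamma_S$ is the free proalgebraic group on $d$ generators, that is, the proalgebraic completion of the free group $F_d$.

For $C=\PP^1$, Bell and Wibmer \cite[Theorem 1.3]{BW} proved that $\Gamma_S$ is free on $d$ generators whenever $k$ is countable and algebraically closed. The case $k=\C$ with $S$ infinite is due to Wibmer \cite{Wi}. In \cite{BW} it is conjectured that countability is superfluous, and fields that are not algebraically closed are proposed for further study. In this article we remove both hypotheses on $k$.

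Freeness cannot be the general answer. If $k=\Q$ and $S=\{0,1,\infty\}$, then every regular singular equation of rank one has rational exponents, so $\mathbb{G}_m$ is not a quotient of $\Gamma_S$. What does generalize is the characterization of free groups by embedding problems, provided that groups are replaced by torsors.

By a \emph{torsor} $(P,G)$, or simply $P$, we always mean a proalgebraic group $G$ over $k$ and a $G$-torsor $P$ over $X$, together with a $k$-point of $P$ above $x$. A morphism $(P,G)\to(Q,H)$ consists of a homomorphism $G\to H$ and an equivariant $X$-morphism preserving the base points. It is a \emph{quotient map} if $G\to H$ is one. The Picard--Vessiot ring of all objects of $\Regsing(X)$ defines a torsor $(P_S,\Gamma_S)$.

We call $(P,G)$ \emph{admissible} if $P$ is geometrically connected, $\rank(G)\leq|k|$, and a certain module of characters of $G^o$ embeds into a module of logarithmic differential forms (Definition \ref{defi:adm}). The last condition is automatic unless $k$ is a number field. Our main result is:

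\begin{theo}\label{theo:main}
Let $k$ be any field of characteristic zero and assume that $g+n\geq3$. Then $(P_S,\Gamma_S)$ is, up to isomorphism, the only torsor $(R,\Delta)$ with the following properties.
\begin{enumerate}[\rm(i)]
\item $R$ is admissible.
\item Let $(P,G)\onto(Q,H)$ be a quotient map with $P$ admissible, $G$ reductive and $\rank(H)<|k|$. Then every quotient map $R\onto Q$ lifts to a quotient map $R\onto P$.
\item For every representation $V$ of $\Delta$ we have $H^2(\Delta,V)=0$ and $\dim Z^1(\Delta,V)=d\cdot\dim V$.
\end{enumerate}
In particular, $\Regsing(X)\simeq\Rep(\Delta)$ for every torsor with these properties.
\end{theo}

Thus the reductive quotient of $P_S$ is the universal homogeneous admissible reductive torsor, and $\Gamma_S$ has the cohomology of a free group of rank $d$. For $C=\PP^1$ the hypothesis $g+n\geq3$ only excludes the classical commutative cases. The one hyperbolic type that it excludes is the once punctured elliptic curve, and there the theorem is false in general (Example \ref{ex:elliptic}).

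The next statement contains the theorem of Bell and Wibmer and shows exactly how far it extends in its original form.

\begin{cor}\label{cor:free}
Let $C=\PP^1$.
\begin{enumerate}[\rm(i)]
\item If $k$ is algebraically closed, then $\Gamma_S$ is the free proalgebraic group on $|S|-1$ generators for every non-empty $S\subseteq\PP^1(k)$.
\item If $k$ is not algebraically closed and $3\leq n<\infty$, then there is no $k$-linear tensor equivalence between $\Regsing(X)$ and $\Rep(F_d)$.
\end{enumerate}
\end{cor}

In (i) no base point is needed, so $S=\PP^1(k)$ is allowed. The core of the article is the following solution of regular singular embedding problems. We call a connection on $(P,G)$ \emph{Picard--Vessiot} if it is regular singular and its differential Galois group is all of $G$.

\begin{theo}\label{theo:embed}
Assume that $g+n\geq3$, and let $(P,G)\onto(Q,H)$ be a quotient map of torsors. Suppose that $G$ is algebraic, or that $S$ is finite and $\rank(H)<|k|$. Then a Picard--Vessiot connection on $Q$ lifts to a Picard--Vessiot connection on $P$ if and only if $P$ is admissible and $G_{\kb}$ can be generated by $d$ elements.
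\end{theo}

For $k$ algebraically closed, $C=\PP^1$ and $G$ algebraic, the existence of a solution on some unspecified torsor is \cite[Theorem 1.5]{BW}. The case $H=1$ of that result is due to Serafini and Wibmer \cite{SW}. Both rest on the specialization theorem of Feng and Wibmer \cite{FW}, which concerns algebraically closed fields. Over other fields, and with no restriction on the singularities, the inverse problem was solved for $k=\mathbb{R}$ by Dyckerhoff \cite{Dy}. For large fields of infinite transcendence degree, it was solved together with all split embedding problems by Bachmayr, Harbater, Hartmann and Pop \cite{BHHP}. The use of torsors in differential embedding problems goes back to \cite{BHHW}.

The point of Theorem \ref{theo:embed} is that neither new nor irregular singularities are allowed. For the inverse problem it gives the following.

\begin{cor}\label{cor:inverse}
Let $C=\PP^1$ and let $G$ be an algebraic group over $k$.
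\begin{enumerate}[\rm(i)]
\item Assume that $G$ is connected and $3\leq n<\infty$. Let $\Lambda$ be the Galois module of divisors of degree zero on $\PP^1_{\kb}$ supported above $S$. Then $G$ is a quotient of $\Gamma_S$ if and only if $G_{\kb}$ can be generated by $n-1$ elements and the Galois module $X^*(G)$ embeds into $\Lambda\otimes(\kb/\Q)$. The second condition is automatic unless $k$ is a number field.
\item If $k$ is large, then $G$ is a quotient of $\Gamma_S$ for some finite $S$.
\end{enumerate}
\end{cor}

For example, over $\Q$ and with singularities in $\{0,1,\infty\}$, every connected semisimple group occurs, whether split or not, while $\mathrm{GL}_m$ does not.

To pass from embedding problems to free groups we prove \cite[Conjecture 4.9]{BW}. It is established in \cite{BW} for countable $k$ and for $d=1$.

\begin{theo}[Gasch\"utz Lemma for proalgebraic groups]\label{theo:gasch}
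Let $k$ be algebraically closed and let $\phi\colon G\onto H$ be a quotient map of proalgebraic groups with $\rank(H)<|k|$. If $G$ can be generated by $d<\infty$ elements, then any generators $h_1,\ldots,h_d\in H(k)$ of $H$ lift to generators of $G$.
\end{theo}

The bound on the rank cannot be dropped, by \cite[Example 4.19]{BW}.

\medskip

Let us describe the proofs. As is usual for embedding problems, we reduce to a kernel that is finite, a vector group, a torus or semisimple. Tori account for the condition over number fields. The semisimple case is the hardest, because the torsor may be anisotropic at the punctures, and then it carries few regular singular connections. We first find one such connection by the method of Atiyah and Weil \cite{At}. We then deform it along logarithmic forms, first until it preserves no rational parabolic subalgebra, and then until its Galois group is everything. The forms come from a non-vanishing statement for Deligne lattices (Lemma \ref{lemma:forms}). All parameter spaces are rational, so we can specialize back to $k$. Uniqueness in Theorem \ref{theo:main} comes from Iwasawa's back-and-forth method \cite{Iw}, used as in \cite[Proposition 4.7]{BW}, and a cohomological argument for the unipotent radical.

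Section \ref{sec:gasch} contains the proof of Theorem \ref{theo:gasch}. Section \ref{sec:conn} treats logarithmic forms and admissibility. Embedding problems are solved in Section \ref{sec:embed}, and Section \ref{sec:main} completes the proofs of Theorem \ref{theo:main} and the corollaries.

\medskip

{\bf Notation:} A proalgebraic group is an affine group scheme over $k$; it is algebraic if it is of finite type. It is reductive, or unipotent, if all its algebraic quotients are. Reductive groups need not be connected. We write $G^o$ for the identity component, $\pi_0(G)=G/G^o$, and $G_\red$ for the quotient by the unipotent radical. The character group of $G_{\kb}$ is $X^*(G)$. The rank of $G$, in the sense of \cite{BW}, is finite if $G$ is algebraic and equals $\dim_kk[G]$ otherwise. Elements generate $G$ if they generate a Zariski dense subgroup. Representations are finite dimensional, and $Z^1$ and $H^i$ refer to algebraic cocycles.

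If $S$ is infinite, then $X$ is the limit of the affine curves $C\smallsetminus S'$ with $S'\subseteq S$ finite, and every object of finite type over $X$ comes from one of them. \emph{From Section \ref{sec:conn} on we assume $g+n\geq3$}, unless the contrary is stated.

\section{The Gasch\"utz Lemma for proalgebraic groups}\label{sec:gasch}

We start with a reduction that is valid over every field and will be used repeatedly.

\begin{lemma}\label{lemma:chain}
Let $G\onto H$ be a quotient map with $\rank(G)\leq|k|$ and $\rank(H)<|k|$. There is an inverse system $(G_\mu)_{\mu\leq|k|}$ of quotients of $G$, continuous at limit ordinals, such that $G_0=H$, $G_{|k|}=G$, each map $G_{\mu+1}\onto G_\mu$ has algebraic kernel, and $\rank(G_\mu)<|k|$ for $\mu<|k|$.
\end{lemma}
\begin{proof}
Take a cofinal family $(A_\lambda)_{\lambda<|k|}$ of algebraic quotients of $G$, and let $G_\mu$ be the image of $G$ in $H\times\prod_{\lambda<\mu}A_\lambda$.
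\end{proof}

If the kernel $N$ of $G\onto H$ is algebraic, then it embeds into every sufficiently large algebraic quotient $G'$ of $G$, and
\begin{equation}\label{eq:fibre}
G=G'\times_{G'/N}H.
\end{equation}

A finitely generated proalgebraic group has rank at most $|k|$ \cite[Lemma 4.4]{BW}. So the following implies Theorem \ref{theo:gasch}.

\begin{theo}\label{theo:gasch2}
Let $k$ be algebraically closed and let $\phi\colon G\onto H$ be a quotient map with $\rank(G)\leq|k|$ and $\rank(H)<|k|$. Assume that every algebraic quotient of $G$ can be generated by $d<\infty$ elements. Then any generators $h_1,\ldots,h_d$ of $H$ lift to generators of $G$.
\end{theo}
\begin{proof}
Compatible generating tuples of the terms of an inverse system define a generating tuple of the limit. By Lemma \ref{lemma:chain} and transfinite induction we may therefore assume that $N=\ker(\phi)$ is algebraic. For algebraic $G$ the assertion is \cite[Theorem 1.4]{BW}. So assume that $\kappa=\rank(G)=\rank(H)$ is infinite.

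The lifts of $(h_1,\ldots,h_d)$ form a variety $Y\cong N^d$. For a finite dimensional subspace $E\subseteq k[G]$, let $U_E$ be the set of $y\in Y(k)$ such that no non-zero element of $E$ vanishes on all words $w(y)$, $w\in F_d$. If $f_1,\ldots,f_r$ is a basis of $E$, this means that $\det(f_i(w_j(y)))\neq0$ for some words $w_1,\ldots,w_r$. Hence $U_E$ is open.

Choose $G'$ as in \eqref{eq:fibre} with $E\subseteq k[G']$. By the algebraic case, applied to $G'\onto G'/N$, some $y\in Y(k)$ maps to a generating tuple of $G'$. So $U_E\neq\emptyset$. Since $U_{E+E'}\subseteq U_E\cap U_{E'}$ and $Y$ has finitely many irreducible components, one component $Y_0$ meets every $U_E$.

There is a cofinal family of $\kappa$ subspaces $E$. The variety $Y_0$ and the corresponding open sets are defined over a subfield $k_0$ of cardinality $\kappa<|k|$. As $k/k_0$ has infinite transcendence degree, some $y\in Y_0(k)$ is generic over $k_0$. It lies in every $U_E$, and so it generates $G$.
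\end{proof}

\section{Connections and logarithmic forms}\label{sec:conn}

\subsection{Connections on torsors}\label{subsec:facts}

A connection on $(P,G)$ is a $G$-equivariant extension of the derivation of $\OO_X$ to $\OO_P$. It is regular singular if the induced connection on the bundle $\V=P\times^GV$ is regular singular for every representation $V$. By tannakian duality, regular singular connections on $P$ correspond bijectively to morphisms $P_S\to P$. The image $B$ of $\Gamma_S$ in $G$ is the differential Galois group, and $P$ with its connection is induced from a $B$-torsor. So Picard--Vessiot connections correspond to quotient maps $P_S\onto P$. We use the following standard facts.

\begin{enumerate}[(a)]
\item If $N$ is an algebraic normal subgroup of $G$, the lifts to $P$ of a connection on $P/N$ form an affine space under $H^0(X,(P\times^G\Lie N)\otimes\Omega^1_X)$. This space is non-empty because $X$ is affine.
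\item A connection is regular singular if and only if its local exponential tori are trivial \cite[Chapter 3]{PS}. So this property can be tested on a finite cover, and also modulo a finite or unipotent normal subgroup of $G$.
\item The formation of $B$ commutes with extension of $k$ \cite[Proposition 2.3]{BHHP}. If $B=G$, all horizontal functions on $P_{\kb}$ are constant. For $k=\C$ and $S$ finite, $B$ is the Zariski closure of the monodromy group \cite[Theorem 5.8]{PS}.
\item If $P$ is geometrically connected, then $B$ maps onto $\pi_0(G)$, because $P$ is induced from $B$.
\end{enumerate}

\begin{lemma}\label{lemma:cohom}
For every representation $V$ of $\Gamma_S$ we have $H^1(\Gamma_S,V)=H^1_\dR(X,\V)$, $H^2(\Gamma_S,V)=0$ and $\dim Z^1(\Gamma_S,V)=d\cdot\dim V$.
\end{lemma}
\begin{proof}
Extensions of regular singular connections are regular singular. So $H^1(\Gamma_S,V)$ is the cokernel $H^1_\dR(X,\V)$ of $\nabla\colon H^0(X,\V)\to H^0(X,\V\otimes\Omega^1_X)$. In particular $H^1(\Gamma_S,-)$ is right exact. Embedding $V$ into an injective comodule $J$, we find that $H^2(\Gamma_S,V)=H^1(\Gamma_S,J/V)$ is a quotient of $H^1(\Gamma_S,J)=0$.

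If $S$ is finite, Deligne's comparison of de Rham and singular cohomology \cite[II, \S6]{De} gives $\dim H^1_\dR-\dim H^0_\dR=(d-1)\dim V$. This is equivalent to the formula for $Z^1$. If $S$ is infinite and $V\neq0$, then $H^1_\dR(X,\V)$ is a direct limit of $|S|$ finite dimensional spaces. Extend $\V$ with its connection to some affine curve $C\smallsetminus S'$. The residues map $H^1_\dR(X,\V)$ onto the direct sum of the fibres at the points of $S\smallsetminus S'$. Hence its dimension is $|S|=d$.
\end{proof}

\subsection{Deligne lattices}\label{subsec:lattices}

In this subsection $S$ is finite and $L=\Omega^1_C(S)$. Our standing hypothesis gives
$$h^0(L)=g+n-1\geq2,\qquad\deg L=2g+n-2\geq1.$$
Fix a Galois invariant $\Q$-linear map $\tau\colon\kb\to\Q$ with $\tau(1)=1$. For instance, compose the normalized trace $\kb\to k$ with a $\Q$-linear projection $k\to\Q$.

Let $\V$ be a regular singular connection on $X$ and let $t$ be a parameter at a geometric point above $S$. The completion $\V\otimes\kb((t))$ is the topological direct sum of the generalized eigenspaces $\V^\alpha$ of $\nabla_{t\,d/dt}$, and $t\V^\alpha=\V^{\alpha+1}$. For $a\in\Q$, the product of the $\V^\alpha$ with $\tau(\alpha)\geq a$ is the unique logarithmic lattice whose residue has its eigenvalues in $\tau^{-1}([a,a+1))$; cf.\ \cite[II, \S5]{De}. By uniqueness, these lattices define a vector bundle $\V_{\geq a}$ on $C$, over $k$, that extends $\V$. We define $\V_{>a}$ in the same way. The construction only needs a bundle on $X$ and a regular singular connection on its generic fibre.

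A horizontal bilinear map $\V\times\V'\to\V''$ sends $\V^\alpha\times\V'^\beta$ to $\V''^{\alpha+\beta}$, and hence $\V_{\geq a}\times\V'_{\geq b}$ to $\V''_{\geq a+b}$. In particular the dual of $\V_{\geq a}$ is $(\V^*)_{>-a}(S)$. Serre duality then reads
\begin{equation}\label{eq:serre}
H^1(\V_{\geq a})^*=H^0((\V^*)_{>-a}\otimes L),\qquad H^1(\V_{\geq0}\otimes L)^*=H^0((\V^*)_{>0}).
\end{equation}
Let $I_a(\V)$ denote the image of $H^0(C,\V_{\geq a}\otimes L)$ in $H^1_\dR(X,\V)$.

\begin{lemma}\label{lemma:forms}
Let $\V\neq0$ be a regular singular connection on $X$.
\begin{enumerate}[\rm(i)]
\item If $\V\cong\V^*$, then $I_0(\V)\neq0$.
\item There is an $a\in\Q$ with $I_a(\V)\neq0$ and $I_{-a}(\V^*)\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $k=\kb$. Let $r$ be the rank of $\V$. Consider the $nr$ numbers $\tau(\alpha)\in[0,1)$, where $\alpha$ runs through the eigenvalues of the residues of $\V_{\geq0}$. Let $e(\V)$ be their sum and let $z$ be the number of those that vanish. Passing to $\V^*$ keeps $z$ and replaces each non-zero $\tau(\alpha)$ by $1-\tau(\alpha)$. The residue formula gives $\deg\V_{\geq0}=-e(\V)$, so
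\begin{equation}\label{eq:RR}
\chi(\V_{\geq0}\otimes L)=(g+n-1)r-e(\V).
\end{equation}
Suppose that $u\in H^0(X,\V)$ and $\nabla u\in H^0(\V_{\geq a}\otimes L)$. At each point of $S$, the components $u^\alpha$ with $\tau(\alpha)<a$ are horizontal, so they vanish unless $\alpha=0$. Therefore
\begin{equation}\label{eq:bound}
\dim I_a(\V)\geq h^0(\V_{\geq a}\otimes L)-h^0(\V_{\geq a})-z,
\end{equation}
and the term $z$ can be omitted if $a\leq0$.

We claim that $I_a(\V)\neq0$ whenever $a\leq0$ and $H^0(\V_{\geq a}\otimes L)\neq0$. Otherwise $h^0(\V_{\geq a}\otimes L)\leq h^0(\V_{\geq a})$, and multiplication by any non-zero section of $L$ is a bijection $H^0(\V_{\geq a})\to H^0(\V_{\geq a}\otimes L)$. The ratio of two independent sections of $L$ then preserves the non-zero finite dimensional space $H^0(\V_{\geq a})$. This is impossible for a non-constant function, and the claim follows.

If $\V\cong\V^*$, then $e(\V)\leq nr/2$, so \eqref{eq:RR} is at least $r\deg(L)/2>0$. This proves (i).

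In (ii), suppose that $a=0$ does not work. By symmetry we may assume $I_0(\V^*)=0$. Then $H^0((\V^*)_{\geq0}\otimes L)=0$ by the claim, so $e(\V^*)\geq(g+n-1)r>0$ by \eqref{eq:RR}. It follows that $(n-1)r\leq e(\V^*)<nr-z$, whence $z<r$.

Let $a>0$ be the least number with $H^0((\V^*)_{\geq-a}\otimes L)\neq0$. It exists because the jumps of the filtration form a discrete set. Then $I_{-a}(\V^*)\neq0$ by the claim, and $H^1(\V_{\geq a})=0$ by \eqref{eq:serre} and minimality. Hence
$$h^0(\V_{\geq a}\otimes L)\geq\chi(\V_{\geq a})+r\deg L\geq h^0(\V_{\geq a})+r.$$
Now \eqref{eq:bound} gives $I_a(\V)\neq0$.
\end{proof}

\subsection{Admissible torsors}

Here $S$ may again be infinite. Let $\widetilde X$ be the universal pro-\'etale cover of $X$, pointed above $x$, and let $\Pi=\Aut(\widetilde X/X)$ be the arithmetic fundamental group. Let $\Omega_{\log}$ be the space of $1$-forms on $\widetilde X$ that come from forms with at most simple poles on the smooth completion of a finite cover of $X_{\kb}$. Put
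$$W=\Omega_{\log}/\dlog\OO(\widetilde X)^\times.$$
Since $\OO(\widetilde X)^\times$ is divisible, $W$ is a discrete $\Q[\Pi]$-module. All such modules are semisimple.

Let $(P,G)$ be geometrically connected. Then $Y=(P/G^o)_{\kb}$ is a pointed connected Galois cover of $X$ with group $\pi_0(G)(\kb)\rtimes\Gal(\kb/k)$. So $\Pi$ acts on $X^*(G^o)$. Let
$$E(P)\subseteq X^*(G^o)\otimes\Q$$
be the submodule spanned by the characters that have an invertible eigenfunction on $P_{\kb}$. These are the characters whose line bundle on $Y$ is trivial.

\begin{defi}\label{defi:adm}
A torsor $(P,G)$ is \emph{admissible} if $P$ is geometrically connected, $\rank(G)\leq|k|$, and $E(P)$ embeds into $W$ as a $\Pi$-module.
\end{defi}

A quotient map $P\onto Q$ gives an inclusion $E(Q)\subseteq E(P)$. So quotients of admissible torsors are admissible.

\begin{lemma}\label{lemma:W}
The multiplicity in $W$ of a simple discrete $\Q[\Pi]$-module $\rho$ is finite or equal to $|k|$. If $k$ is not a number field, it equals $|k|$, and the last condition in Definition \ref{defi:adm} follows from the other two.
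\end{lemma}
\begin{proof}
We have $|W|\leq|k|$, which settles the case of number fields. Assume $[k:\Q]=\infty$. Choose a finite set $S'\subseteq S$ that satisfies our standing hypothesis and outside of which $\rho$ is unramified. Choose a finite connected cover $Y'$ of $(C\smallsetminus S')_{\kb}$, Galois over $C\smallsetminus S'$, that trivializes $\rho$.

The dual of $\rho$ defines a connection $\V$ on $C\smallsetminus S'$ with finite monodromy. It is self-dual because $\rho$ is a rational representation of a finite group. The direct image of the structure sheaf of the completion of $Y'$ has residue eigenvalues in $\Q\cap[0,1)$, so
$$\Hom_\Pi(\rho,\Omega_{\log}(Y'))=H^0(C,\V_{\geq0}\otimes\Omega^1_C(S')).$$
This is a non-zero $k$-vector space by Lemma \ref{lemma:forms}(i), so it has dimension $|k|$ over $\Q$. Taking norms shows that the kernel of $\Omega_{\log}(Y')\to W$ is $\Q\cdot\dlog\OO(Y')^\times$, which has finite dimension. Hence $\rho$ has multiplicity $|k|$. The last assertion follows because $\dim E(P)\leq\dim k[G]\leq|k|$.
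\end{proof}

Let $\nabla$ be a regular singular connection on $P$, and let $u$ be an invertible eigenfunction for $\chi\in X^*(G^o)$. Then $\nabla u/u$ is a $1$-form on $Y$. It is logarithmic, being the connection form of a regular singular connection of rank one. Since $u$ is unique up to $\OO(Y)^\times$, we obtain a $\Pi$-linear map
$$\ell_\nabla\colon E(P)\to W,\qquad\chi\mapsto\nabla u/u.$$

\begin{lemma}\label{lemma:nec}
Let $\nabla$ be a Picard--Vessiot connection on $(P,G)$. Then $P$ is admissible and $\ell_\nabla$ is injective. If $S$ is finite, then $G_{\kb}$ can be generated by $d$ elements.
\end{lemma}
\begin{proof}
Idempotents are horizontal, so $P$ is geometrically connected. There are at most $|k|$ connections on $X$ up to isomorphism, so $\rank(G)\leq|k|$. Suppose that $\nabla u/u=\dlog f$ with $f\in\OO(\widetilde X)^\times$. Taking a norm, we find $m\geq1$ and $f'\in\OO(Y)^\times$ such that $u^m/f'$ is horizontal, hence constant. So the character of $u$ is trivial, and $\ell_\nabla$ is injective.

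Let $S$ be finite. An algebraic quotient of $P$, with its connection, is defined over a finitely generated field, which embeds into $\C$. Over $\C$ its group is generated by $d$ monodromy matrices. The minimal number of generators of an algebraic group does not change under extensions of algebraically closed fields \cite[Proposition 3.5]{BW}. So all algebraic quotients of $G_{\kb}$ can be generated by $d$ elements, and Theorem \ref{theo:gasch2} applies with $H=1$.
\end{proof}

\section{Regular singular embedding problems}\label{sec:embed}

We first treat algebraic kernels. An \emph{elementary problem} consists of
\begin{itemize}
\item a quotient map $(P,G)\onto(Q,H)$ with algebraic kernel $N$, such that $P$ is admissible and $\rank(H^o)<|k|$, and
\item a Picard--Vessiot connection $\nabla_Q$ on $Q$.
\end{itemize}
A \emph{solution} is a Picard--Vessiot connection on $P$ that lifts $\nabla_Q$. The Galois group $B$ of any regular singular lift satisfies $BN=G$.

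\subsection{The case of a finite group or a vector group}

\begin{lemma}\label{lemma:finite}
An elementary problem with $N$ finite has a solution.
\end{lemma}
\begin{proof}
The unique lift is regular singular by Section \ref{subsec:facts}(b). Its Galois group has finite index in $G$ and maps onto $\pi_0(G)$, so it is $G$.
\end{proof}

\begin{lemma}\label{lemma:vector}
An elementary problem has a solution if $N$ is a vector group that is irreducible as a representation of $H$, and $G_{\kb}$ has a finite generating set with at most $d$ elements.
\end{lemma}
\begin{proof}
All lifts are regular singular. If a lift $\nabla$ is not a solution, then $B\cap N$ is a proper subrepresentation of $N$, hence trivial. So $G=N\rtimes H$, and $(P,\nabla)$ is induced from $(Q,\nabla_Q)$.

Any other lift $\nabla+\theta$ defines a homomorphism $\Gamma_S\to N\rtimes H$, that is, a cocycle $\Gamma_S\to N$. Up to sign, its class is the de Rham class of $\theta$, so every class in $H^1(\Gamma_S,N)$ occurs. If $\nabla+\theta$ is not a solution, its Galois group is again a complement to $N$, and the cocycle comes from $H$.

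It thus suffices to show that $Z^1(H,N)\neq Z^1(\Gamma_S,N)$. A cocycle is determined by its values on generators, and the projection $N\rtimes H\to N$ is a cocycle that does not come from $H$. With Lemma \ref{lemma:cohom} we get
$$\dim Z^1(H,N)<\dim Z^1(G,N)\leq d\cdot\dim N=\dim Z^1(\Gamma_S,N).\qedhere$$
\end{proof}

\subsection{The case of a torus}

\begin{lemma}\label{lemma:torus}
An elementary problem with $N$ a torus has a solution.
\end{lemma}
\begin{proof}
The torus $N$ is central in $G^o$, and $\pi_0(G)=\pi_0(H)$. We first construct a regular singular lift. For this step we may assume, by \eqref{eq:fibre}, that $G$ is algebraic and $S$ is finite.

Choose a $\Pi$-stable subgroup of $X^*(G^o)$ that maps isomorphically onto a subgroup of finite index in $X^*(N)$. Dividing by the common kernel of these characters gives a quotient $(P_1,G_1)$ of $(P,G)$ such that $G_1^o$ is a torus and $G\to G_1\times_{\pi_0(G)}H$ is an isogeny. Regular singular lifts of $\nabla_Q$ therefore correspond to regular singular connections on $P_1$.

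Now $(P_1)_{\kb}$ is a torsor under a split torus over the affine curve $Y=(P/G^o)_{\kb}$. Every line bundle on the completion $\overline Y$ has a connection with logarithmic poles along the boundary $D$, because $H^1(\overline Y,\Omega^1(D))=0$. So the regular singular connections on this torsor form a non-empty affine space. The group $G_1(\kb)\rtimes\Gal(\kb/k)$ acts on this space with finite orbits. The barycentre of an orbit is invariant, so it is a regular singular connection on $P_1$.

We return to the general situation and let $\nabla$ be the lift just obtained. Every $\psi\in\Hom_\Pi(X^*(N),\Omega_{\log})$ is a $1$-form with values in $P\times^G\Lie N$. The lift $\nabla+\psi$ is again regular singular, as one sees on $P_1$. Up to sign, $\ell_{\nabla+\psi}-\ell_\nabla$ is the composite
$$E(P)\to X^*(N)\otimes\Q\xrightarrow{\ \psi\ }\Omega_{\log}\to W.$$
The first map has kernel $E(Q)$. By semisimplicity, every $\Pi$-linear extension of $\ell_{\nabla_Q}$ to $E(P)$ thus has the form $\ell_{\nabla+\psi}$.

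The map $\ell_{\nabla_Q}$ is injective by Lemma \ref{lemma:nec}, and we claim that it has an injective extension. This can be checked on each isotypic component. If the multiplicity in $W$ is finite, it follows from admissibility. Otherwise the multiplicity is $|k|$ by Lemma \ref{lemma:W}, whereas $\dim E(Q)<|k|$. So we may assume that $\ell_\nabla$ is injective.

Put $B_1=B\cap G^o$. Since $G^o=B_1N$ with $N$ central, $B_1$ is normal in $G^o$ and $B\backslash G=G^o/B_1$ is a torus. A character $\chi$ of this torus is an invertible function on $B\backslash G_{\kb}$. As $P$ is induced from $B$, it defines a horizontal invertible eigenfunction on $P_{\kb}$. So $\chi\in\ker(\ell_\nabla)=0$. Hence the torus is trivial and $B=G$.
\end{proof}

\subsection{The case of a semisimple group}

Let $\fa\neq0$ be a semisimple Lie algebra over $k$, let $A$ be an open subgroup of $\Aut(\fa)$, and let $P$ be a geometrically connected $A$-torsor. Put $\g=P\times^A\fa$. Connections on $P$ are the same as \emph{Lie connections} on $\g$, that is, connections for which the bracket is horizontal. Our goal is:

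\begin{prop}\label{prop:many}
There are $|k|$ Picard--Vessiot connections on $P$ that induce pairwise non-isomorphic connections on the vector bundle $\g$.
\end{prop}

Horizontal rational sections have no poles, so removing further points changes neither Galois groups nor isomorphism classes. We may and do assume that $S$ is finite until the proposition is proved.

Let $K=k(C)$. A minimal parabolic subgroup of $\Aut(\g_K)^o$ extends over $X$, because the scheme of parabolic subgroups is proper. The extension has a Levi subgroup, because $X$ is affine \cite[XXVI, \S\S2--3]{SGA3}. Let $T$ be the maximal split subtorus of the centre of this Levi subgroup. As $X$ is normal, $T_K$ is a maximal split torus of $\Aut(\g_K)^o$. We obtain a grading
$$\g=\bigoplus_{\beta\in X^*(T)}\g_\beta$$
over $X$. Its non-zero weights form the relative root system \cite{BT65}. We fix a set $\Sigma$ of simple roots; it is a basis of $X^*(T)\otimes\Q$.

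The first lemma adapts the argument of Atiyah \cite{At}. Over $\C$, connections of this kind are studied in \cite{Bo,BBP}.

\begin{lemma}\label{lemma:exist}
There is a regular singular Lie connection on $\g$ that preserves the grading.
\end{lemma}
\begin{proof}
Choose a Cartan subalgebra of $\g_K$ containing $\Lie T_K$, and a finite Galois extension $K'/K$ that splits it. Consider the Lie connections on $\g_{K'}$ that kill the coroots and are regular singular on each root line. One is obtained by declaring a Chevalley basis to be horizontal. They form an affine space stable under $\Gal(K'/K)$. Averaging gives a regular singular Lie connection $\nabla_K$ on $\g_K$ that preserves the grading. It may have poles on $X$. We use it to define the bundles $\g_{\geq a}$.

Let $\nabla_1$ be any Lie connection on $\g$ over $X$. We want to modify it, by a form that is regular on $X$, so that at the points of $S$ it differs from $\nabla_K$ by a section of $\ad(\g_{\geq0})\otimes L$. The obstruction lies in $H^1(\g_{\geq0}\otimes L)$. By \eqref{eq:serre} and the Killing form, it vanishes if
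\begin{equation}\label{eq:obstruction}
\sum_{s\in S}\res_s\tr\big(\ad u\circ(\nabla_1-\nabla_K)\big)=0\qquad\text{for all }u\in H^0(C,\g_{>0}).
\end{equation}
To check this we may extend the constants to $\kb$. The endomorphism $\ad u$ of $\g_{\geq0}$ has constant characteristic polynomial and is nilpotent on the fibres at $S$, so it is nilpotent. Consider the flag of subbundles $\ker(\ad u)^i$.

By the residue theorem, the sum does not change if $\nabla_1$ is replaced by any connection $\nabla'$ on the vector bundle $\g$ over $X$. We choose $\nabla'$ to preserve the flag, which is possible as $X$ is affine. At $s\in S$, choose a basis of the completion adapted both to the flag and to the chain of lattices $\g_{\geq a}$, and let $\nabla_s$ be the trivial connection in this basis. Then $\nabla_s-\nabla_K=\varphi\,dt/t$, where $\varphi$ preserves all $\g_{\geq a}$. Since $\ad u$ maps $\g_{\geq a}$ to $\g_{>a}$, the function $\tr(\ad u\circ\varphi)$ vanishes at $s$. Moreover $\tr(\ad u\circ(\nabla'-\nabla_s))=0$, because $\nabla'-\nabla_s$ preserves the flag. This proves \eqref{eq:obstruction}.

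Let $\nabla_2$ be the modified connection and let $p_\beta$ be the projection onto $\g_\beta$. Then $\sum_\beta p_\beta\nabla_2p_\beta$ is a Lie connection on $X$ that preserves the grading. It still differs from $\nabla_K$ by a section of $\ad(\g_{\geq0})\otimes L$ at $S$, so it is logarithmic on $\g_{\geq0}$.
\end{proof}

Put $k_m=k(t_1,\ldots,t_m)$ and $K_m=K(t_1,\ldots,t_m)$, where the $t_i$ are new constants. We call a regular singular Lie connection on $\g_{k_m}$ \emph{irreducible} if no proper parabolic subalgebra of $\g\otimes K_m$ is horizontal. The variety of parabolic subalgebras is projective. So a horizontal parabolic subalgebra for $\nabla+t_{m+1}\ad\omega$ specializes, at $t_{m+1}=0$, to one of the same dimension for $\nabla$.

\begin{lemma}\label{lemma:irred}
There is an irreducible connection over some $k_m$.
\end{lemma}
\begin{proof}
Let $\nabla$ be as in Lemma \ref{lemma:exist}. If $T=1$, then $\g_K$ has no proper parabolic subalgebra and we are done. Otherwise choose a cocharacter $\lambda$ of $T$ on which the weights of $\g$ take distinct values, and choose $0\neq\eta\in H^0(C,L)$. Then
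$$\nabla'=\nabla+t_1\eta\ad\lambda$$
is a regular singular Lie connection over $k_1$ that preserves the grading.

We claim that every $\nabla'$-stable subspace of $\g\otimes K_1$ is graded. It suffices to show that distinct $\g_\beta$ have no common composition factor. A simple differential module over $K$ remains simple over $K_1$, since submodules can be specialized. So the composition factors of $(\g_\beta,\nabla')$ are those of $(\g_\beta,\nabla)$, twisted by $t_1\langle\lambda,\beta\rangle\eta$. A morphism $\varphi$ between factors belonging to different weights satisfies $\nabla\varphi=jt_1\eta\varphi$ with $0\neq j\in\Z$. As $\nabla$ does not raise the degree in $t_1$, we get $\varphi=0$. This proves the claim.

Form the Deligne lattices of $\nabla'$, over $k_1$. We have $\g_{-\beta}=\g_\beta^*$. For $\beta\in\Sigma$, Lemma \ref{lemma:forms}(ii) gives $a(\beta)\in\Q$ and forms
$$\omega_{\pm\beta}\in H^0\big((\g_{\pm\beta})_{\geq\pm a(\beta)}\otimes L\big)$$
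with non-zero de Rham classes. Extend $a$ linearly to $X^*(T)$. The lattice $\bigoplus_\beta(\g_\beta)_{\geq a(\beta)}$ is closed under the bracket. Hence, with $\omega=\sum_{\beta\in\pm\Sigma}\omega_\beta$, the connection
$$\nabla''=\nabla'+t_2\ad\omega$$
is logarithmic on this lattice. In particular it is regular singular.

Suppose that $\nabla''$ preserves a proper parabolic subalgebra, and let $\fq$ be its specialization at $t_2=0$. The variety of parabolic subalgebras has tangent space $(\g\otimes K_1)/\fq$ at $\fq$. So modulo $t_2^2$ our subalgebra is $(1+t_2\ad u)\fq$ with $u\in\g\otimes K_1$. Horizontality modulo $t_2^2$ says that $\omega+\nabla'u$ takes values in $\fq$.

By the claim, $\fq$ is normalized by $T$, which is still a maximal split torus over the purely transcendental extension $K_1$ of $K$. Therefore $\fq=\bigoplus_{\langle\mu,\beta\rangle\geq0}\g_\beta\otimes K_1$ for a cocharacter $\mu\neq0$ of $T$ \cite[\S\S4--5]{BT65}. Pick $\beta\in\pm\Sigma$ with $\langle\mu,\beta\rangle<0$. Then $\omega_\beta=-\nabla'u_\beta$. A pole of $u_\beta$ on $X_{k_1}$ would give a pole of $\omega_\beta$, so $u_\beta$ is regular there. Thus the class of $\omega_\beta$ vanishes, a contradiction.
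\end{proof}

In the next two proofs we embed the constants into $\C$ and put $\pi=\pi_1(X(\C),x)$. The monodromy representations $\rho_c\colon\pi\to A(\C)$ of a pencil $\nabla+c\ad\omega$ depend holomorphically on $c$. The derivative $\dot\rho_0\rho_0^{-1}$ is a cocycle. Up to sign, its class is the image of $[\omega]$ under the comparison map $H^1_\dR(X_\C,\g)\to H^1(\pi,\fa_\C)$. For regular singular $\nabla$ this map is an isomorphism \cite[II, \S6]{De}.

\begin{lemma}\label{lemma:full}
If $k$ is finitely generated, then $P$ has a Picard--Vessiot connection over some $k_m$.
\end{lemma}
\begin{proof}
Among all irreducible connections over all $k_m$, choose $\nabla$ such that its Galois group $B\subseteq A_{k_m}$ has maximal dimension. The group $B$ is reductive. Otherwise the theorem of Borel and Tits \cite{BT71} would attach to its unipotent radical a canonical proper parabolic subgroup of $A^o$. Being canonical, this subgroup is defined over $k_m$ and normalized by $B$, so it gives a horizontal parabolic subalgebra.

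The Killing form of $\fa$ is thus non-degenerate on $\fb=\Lie B$, and $V=\fb^\perp\cong\fa/\fb$ is a self-dual representation of $B$. Suppose that $V\neq0$, and let $\V\subseteq\g$ be the corresponding horizontal subbundle. By Lemma \ref{lemma:forms}(i) there is a form $\omega\in H^0(\V_{\geq0}\otimes L)$ with $[\omega]\neq0$. The connection $\nabla+t_{m+1}\ad\omega$ is logarithmic on $\g_{\geq0}$, and it is irreducible by specialization. So its Galois group $B'$ satisfies $\dim B'\leq\dim B$.

Let $\mathcal B\subseteq A\times\mathbb{A}^1$ be the schematic closure of $B'$. It is a flat subgroup scheme over $\mathbb{A}^1_{k_m}$, hence smooth, of relative dimension $\dim B'$. Embed $k_m$ into $\C$. We have $\rho_c(\pi)\subseteq\mathcal B_c$ for all $c$ transcendental over $k_m$, and by continuity for all $c$. In particular $B\subseteq\mathcal B_0$. Comparing dimensions gives $\Lie\mathcal B_0=\fb$.

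By smoothness, for each $b\in B(\C)$ there is a tangent vector of $\mathcal B$ at $(b,0)$ of the form $(v(b)\,b,\partial/\partial c)$, with $v(b)\in\fa_\C$ unique modulo $\fb_\C$. Since $\mathcal B$ is a subgroup scheme, $v$ is an algebraic cocycle of $B_\C$ with values in $(\fa/\fb)_\C$. It is a coboundary because $B$ is reductive. Modulo $\fb$ we have $\dot\rho_0\rho_0^{-1}=v\circ\rho_0$. Hence $[\omega]=0$, a contradiction.

So $V=0$ and $B\supseteq A^o$. As $P$ is geometrically connected, $B=A$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:many}]
We begin with a remark on a holomorphic family of homomorphisms $\pi\to A(\C)$ over a connected manifold. Suppose that one member has Zariski dense image. Then the same holds outside a closed analytic subset that does not contain this member. Indeed, the induced map to $\pi_0(A)$ is constant. A dense subgroup of the connected semisimple group $A^o(\C)$ contains a pair of elements that generates $A^o$ \cite[Theorem 3]{Ti}. Finally, the generating pairs form a Zariski open subset of $A^o\times A^o$ \cite[Theorem 4.1]{BGGT}.

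All our data are defined over a finitely generated subfield $k_0$ of $k$, which we embed into $\C$. Lemma \ref{lemma:full} gives a Picard--Vessiot connection over $k_0(t_1,\ldots,t_m)$. Spreading it out together with a logarithmic lattice, we get a family of regular singular connections on $P$ over a dense open subset $U\subseteq\mathbb{A}^m_{k_0}$. The members at complex points generic over $k_0$ have dense monodromy. A proper closed analytic subset of $U(\C)$ cannot contain $U(\C)\cap\Q^m$. So there is a Picard--Vessiot connection $\nabla$ over $k_0$.

By Lemma \ref{lemma:forms}(i), choose $\omega\in H^0(\g_{\geq0}\otimes L)$ over $k_0$ with $[\omega]\neq0$, and put $\nabla_c=\nabla+c\ad\omega$. These connections are regular singular. By the remark, they are Picard--Vessiot for all small $c\in\C$. Since this includes transcendental values, they are Picard--Vessiot for every $c$ transcendental over $k_0$, in any extension field.

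For some $\gamma\in\pi$, the entire function $f(c)=\tr(\rho_c(\gamma)\mid\fa_\C)$ is not constant. Otherwise the semisimple representations $\rho_c$, with $c$ small, would be conjugate in $\mathrm{GL}(\fa_\C)$. Then $\ad\omega$ would be exact in $\End(\g)$. This is impossible, since $\ad(\g)$ is a horizontal direct summand of $\End(\g)$.

It follows that small rational values of $c$ give infinitely many isomorphism classes. This settles the case of countable $k$. If $k$ is uncountable, let $c$ run through a transcendence basis of $k/k_0$, which has $|k|$ elements. For distinct $c,c'$ in this basis we can embed $k_0(c,c')$ into $\C$ over $k_0$ so that $f(c)\neq f(c')$. Hence $\nabla_c$ and $\nabla_{c'}$ are not isomorphic over $k_0(c,c')$, nor over any extension of it.
\end{proof}

\begin{lemma}\label{lemma:ss}
An elementary problem has a solution if $N$ is connected, semisimple of adjoint type, and minimal among the non-trivial normal closed subgroups of $G$.
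\end{lemma}
\begin{proof}
Put $\fa=\Lie N$, and let $(P_A,A)$ be the quotient of $(P,G)$ given by the image of $G$ in $\Aut(\fa)$. Then $A^o=N$ and $G=A\times_{\pi_0(A)}H$. So every Picard--Vessiot connection on $P_A$ determines a regular singular lift of $\nabla_Q$. Its Galois group $B$ maps onto $A$, so $B\cap N$ is normal in $G$. If $B\cap N=N$, we have a solution.

Otherwise $B\cong H$, and $\Gamma_S\onto A$ factors through $H$. As a representation of $\Gamma_S$, we then have $\fa\cong\Lie(H^o/M)$, where $M\subseteq H^o$ is normal in $H$ and $H^o/M$ is an adjoint semisimple algebraic group. A connected algebraic group has only finitely many adjoint semisimple quotients. Since $\rank(H^o)<|k|$, there are fewer than $|k|$ possibilities for $M$. By Proposition \ref{prop:many} we can avoid all of the corresponding isomorphism classes.
\end{proof}

\subsection{The general case}

\begin{prop}\label{prop:red}
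Every elementary problem with $N$ reductive has a solution.
\end{prop}
\begin{proof}
Let $Z$ be the centre of $N^o$. Refine the series $N\supseteq N^o\supseteq Z\supseteq Z^o\supseteq1$ by decomposing $N^o/Z$ into minimal normal subgroups of $G/Z$. Each step is an elementary problem covered by Lemma \ref{lemma:finite}, \ref{lemma:torus} or \ref{lemma:ss}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:embed}]
The conditions are necessary by Lemma \ref{lemma:nec}; for infinite $S$, note that every algebraic group over $\kb$ is finitely generated. Conversely, both conditions pass to quotients, and a limit of compatible Picard--Vessiot connections is Picard--Vessiot. By Lemma \ref{lemma:chain} we may assume that the kernel $N$ is algebraic. Proposition \ref{prop:red} solves the problem modulo the unipotent radical of $N$. This radical has a finite filtration by normal subgroups of $G$ whose quotients are irreducible representations. Lemma \ref{lemma:vector} applies to each of the remaining steps.
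\end{proof}

\section{The regular singular fundamental group}\label{sec:main}

\subsection{Unipotent radicals}

The following is an equivariant form of the cohomological characterization of free prounipotent groups by Lubotzky and Magid \cite{LM}.

\begin{lemma}\label{lemma:rigid}
Let $\Delta$ and $\Delta'$ be proalgebraic groups for which $H^2$ vanishes on all representations. Suppose given an isomorphism $\Delta_\red\cong\Delta'_\red$ such that $\dim H^1(\Delta,V)=\dim H^1(\Delta',V)$ for all irreducible $V$. Then it lifts to an isomorphism $\Delta\cong\Delta'$.
\end{lemma}
\begin{proof}
We use two observations. First, if $U$ is a unipotent normal subgroup of a proalgebraic group $G$, then every homomorphism from $\Delta$ or $\Delta'$ to $G/U$ lifts to $G$. By Zorn's lemma it suffices to treat a vector group $U$, and there the obstruction lies in $H^2$.

Second, let $f\colon G_1\to G$ map onto $G_\red$ and induce injections $H^1(G,V)\to H^1(G_1,V)$ for all irreducible $V$. Then $f$ is a quotient map. For otherwise its image $B$ is proper in some algebraic quotient of $G$. Divide further by the largest term of a chief series of the unipotent radical modulo which $B$ stays proper. We reach a quotient $V\rtimes B$ with $V$ irreducible. The projection to $V$ is a cocycle that vanishes on $B$ and is not a coboundary, a contradiction.

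For each irreducible $V$, choose cocycles representing a basis of $H^1(\Delta,V)$ over $\End(V)$, and let $m_V$ be their number. They define a homomorphism
$$\Delta\to\Delta_1=\Big(\prod_VV^{m_V}\Big)\rtimes\Delta_\red$$
that induces isomorphisms on $H^1(-,V)$ for all irreducible $V$. By hypothesis there is such a homomorphism $\Delta'\to\Delta_1$ as well. It is a quotient map by the second observation, and its kernel is unipotent. So $\Delta\to\Delta_1$ lifts to $f\colon\Delta\to\Delta'$.

The map $f$ induces isomorphisms on the reductive quotients and on all these $H^1$. Hence it is a quotient map with unipotent kernel, and it has a section. The section also induces such isomorphisms, so it is a quotient map too. Thus $f$ is an isomorphism.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{theo:main}]
The torsor $P_S$ satisfies (i) by Lemma \ref{lemma:nec} and (iii) by Lemma \ref{lemma:cohom}. It satisfies (ii) by Lemma \ref{lemma:chain} and Proposition \ref{prop:red}, since normal subgroups of reductive groups are reductive.

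Let $(R,\Delta)$ and $(R',\Delta')$ satisfy (i)--(iii), and let $R_\red$ and $R'_\red$ be their quotients by the unipotent radicals. Choose cofinal families $(R_\mu)_{\mu<|k|}$ and $(R'_\mu)_{\mu<|k|}$ of algebraic quotients of $R_\red$ and $R'_\red$. We construct an inverse system of reductive torsors $Q_\mu$ with compatible quotient maps $R\onto Q_\mu$ and $R'\onto Q_\mu$.

Start with $Q_0=X$. Given $Q_\mu$, let $Q$ be the quotient of $R$ given by its image in $Q_\mu\times_XR_\mu$. It is admissible. By (ii) for $R'$, there is a quotient map $R'\onto Q$ over $Q_\mu$. Let $Q_{\mu+1}$ be the image of $R'$ in $Q\times_XR'_\mu$. By (ii) for $R$, there is a quotient map $R\onto Q_{\mu+1}$ over $Q$. At limit ordinals take limits. The group of $Q_\mu$ is algebraic for finite $\mu$ and has rank at most $|\mu|$ otherwise, so (ii) applies at every step. The limit of all $Q_\mu$ is isomorphic to both $R_\red$ and $R'_\red$.

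By (iii) and Lemma \ref{lemma:rigid}, the resulting isomorphism $\Delta_\red\cong\Delta'_\red$ lifts to $\Delta\cong\Delta'$. It remains to lift an isomorphism between two $\Delta$-torsors that is given modulo a unipotent normal subgroup. By Zorn's lemma we may assume that this subgroup is a vector group. The local lifts then form a torsor under a vector bundle on $X$. Since $X$ is affine, there is a global lift, and it can be adjusted to match the base points.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:free}]
(i) The case $|S|\leq2$ is classical. We use that $\Gamma_S$ is projective \cite[Corollary 5.23]{BW}: homomorphisms from $\Gamma_S$ lift along all quotient maps of proalgebraic groups.

Let $S$ be finite. By Lemma \ref{lemma:nec}, $\Gamma_S$ can be generated by $d$ elements. By Theorem \ref{theo:gasch} and \cite[Corollary 4.11]{BW}, it is then free on $d$ generators if it has the following property: whenever $G$ can be generated by $d$ elements and $\rank(H)<|k|$, every quotient map $\Gamma_S\onto H$ lifts along every $G\onto H$ to a quotient map.

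The group $\pi_0(\Gamma_S)$ is free profinite of rank $d$. By the profinite Gasch\"utz Lemma \cite[Lemma 17.7.2]{FJ}, the map $\Gamma_S\onto\pi_0(H)$ lifts to a quotient map $\Gamma_S\onto\pi_0(G)$. By projectivity, the resulting map $\Gamma_S\to H\times_{\pi_0(H)}\pi_0(G)$ lifts to $G$. The $G$-torsor induced from $P_S$ is connected, hence admissible by Lemma \ref{lemma:W}. It lies over the $H$-torsor defined by $\Gamma_S\onto H$. Theorem \ref{theo:embed} now gives the required quotient map.

Let $S$ be infinite, and let $\Delta$ be either $\Gamma_S$ or the free proalgebraic group $\Phi$ on a set of cardinality $|S|$. By the finite case, $\Delta$ is a directed limit of quotients $\Delta_i$, each isomorphic to some $\Gamma_{S'}$ with $3\leq|S'|<\infty$. We claim:
\begin{itemize}
\item[$(*)$] If the kernel of $G\onto H$ is a reductive algebraic subgroup $N$ of $G^o$ and $\rank(H^o)<|k|$, then every quotient map $\Delta\onto H$ lifts to a quotient map $\Delta\onto G$.
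\end{itemize}
For $\Delta_i$ in place of $\Delta$, projectivity provides a $G$-torsor over the given $H$-torsor. It is connected because $\pi_0(G)=\pi_0(H)$, so Proposition \ref{prop:red} applies. For $\Delta$ itself, write $G=G'\times_{H'}H$ as in \eqref{eq:fibre}, and choose $i$ such that $\Delta\onto H'$ factors through $\Delta_i$. Let $H_i$ be the largest quotient of $\Delta$ common to $H$ and $\Delta_i$, and put $G_i=G'\times_{H'}H_i$. Then $\Delta_i\onto H_i$ lifts to $\Delta_i\onto G_i$. The composite
$$\Delta\onto\Delta_i\times_{H_i}H\onto G_i\times_{H_i}H=G$$
proves $(*)$.

Both $\pi_0(\Phi)$ and $\pi_0(\Gamma_S)$ are free profinite of rank $|S|$; for the latter this is Douady's theorem, in the form given in \cite[Section 9.1]{Ja}. Start from an isomorphism between them and run the back-and-forth construction of the previous proof, with groups in place of torsors and $(*)$ in place of (ii). All kernels lie in the identity components, and at stage $\mu$ the identity component is algebraic or has rank at most $|\mu|$. We obtain $(\Gamma_S)_\red\cong\Phi_\red$.

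By passage to the limit, $H^2$ vanishes for both groups. For $V\neq0$, both have $\dim H^1(-,V)=|S|$. For $\Gamma_S$ this was shown in Lemma \ref{lemma:cohom}, whose proof does not use the base point. For $\Phi$, the cocycles are the finitely supported maps from the set of generators to $V$. So $\Gamma_S\cong\Phi$ by Lemma \ref{lemma:rigid}.

(ii) A $k$-linear tensor equivalence extends to all finite Galois extensions of $k$, compatibly with the Galois action. Comparing objects of rank one gives an isomorphism of Galois modules
$$\Lambda\otimes(\kb/\Z)\cong(\kb^\times)^d,$$
with $\Lambda$ as in Corollary \ref{cor:inverse}. Let $k'/k$ be any finite extension over which the points of $S$ become rational. Hilbert's Theorem 90 yields
$$\Hom(\Gal(\kb/k'),\Q/\Z)=H^1(k',\kb/\Z)=0.$$
So no such $k'$ has a non-trivial cyclic extension, which forces $k'=\kb$. By the Artin--Schreier theorem, $k$ is real closed. Its Galois involution inverts all roots of unity, so it acts on $\Lambda$ by $-1$, with trace $-d\leq-2$. But this trace equals the number of rational points of $S$ minus one, a contradiction.
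\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:inverse}]
(i) Every $G$-torsor $P$, for instance the trivial one, is geometrically connected. Line bundles on $X_{\kb}$ are trivial, so $E(P)=X^*(G)\otimes\Q$. The geometric fundamental group acts trivially on this module. Its invariants in $W$ are identified by the residues with $\Lambda\otimes(\kb/\Q)$. Now apply Theorem \ref{theo:embed} with $H=1$, and Lemma \ref{lemma:W}.

(ii) By a theorem of Koll\'ar \cite[Corollary 1.6]{Ko}, there is a geometrically irreducible $G$-torsor over a neighbourhood of $0$ in $\mathbb{A}^1_k$ whose fibre at $0$ is trivial. Shrink the neighbourhood until $n\geq3$ and $G_{\kb}$ can be generated by $n-1$ elements. A large field is not a number field, so the torsor is admissible and Theorem \ref{theo:embed} applies.
\end{proof}

\subsection{Remaining cases and future work}

The hypothesis $g+n\geq3$ cannot be weakened to hyperbolicity.

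\begin{ex}\label{ex:elliptic}
Let $k=\mathbb{R}$, let $C$ be an elliptic curve and let $S$ consist of its origin, so that $d=2$. Let $P$ be the trivial torsor under the compact group $G=\mathrm{SO}_3$. It is admissible, and $G_\C$ can be generated by two elements. A connection on $P$ is given by a form $\omega\in\mathfrak{so}_3(\mathbb{R})\otimes H^0(X,\Omega^1_X)$. If $\omega$ has a pole of order at least two, its leading coefficient is a non-zero real skew-symmetric matrix. Such a matrix is not nilpotent, so the connection is irregular. If the pole has order at most one, then $\omega$ is a constant matrix times the invariant differential, and the Galois group is commutative. So $P$ has no Picard--Vessiot connection, and Theorems \ref{theo:main} and \ref{theo:embed} fail for this curve.
\end{ex}

We have not determined the additional condition that is needed for once punctured elliptic curves. Projective curves and fields of positive characteristic are not treated here. Finally, although the statement of Theorem \ref{theo:main} is algebraic, its proof uses monodromy over $\C$. The request in \cite{BW} for a proof without transcendental input is therefore not met by this article.

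\begin{thebibliography}{BHHW}

\bibitem[At]{At} M. F. Atiyah, \emph{Complex analytic connections in fibre bundles}, Trans. Amer. Math. Soc. 85 (1957), 181--207.

\bibitem[BHHP]{BHHP} A. Bachmayr, D. Harbater, J. Hartmann and F. Pop, \emph{Large fields in differential Galois theory}, arXiv:1710.03183.

\bibitem[BHHW]{BHHW} A. Bachmayr, D. Harbater, J. Hartmann and M. Wibmer, \emph{Differential embedding problems over complex function fields}, arXiv:1610.09336.

\bibitem[BBP]{BBP} V. Balaji, I. Biswas and Y. Pandey, \emph{Connections on parahoric torsors over curves}, arXiv:1702.03623.

\bibitem[BW]{BW} J. Bell and M. Wibmer, \emph{A Gasch\"utz Lemma for linear algebraic groups with applications to the Riemann-Hilbert correspondence}, arXiv:2610.38919.

\bibitem[Bo]{Bo} P. Boalch, \emph{Riemann--Hilbert for tame complex parahoric connections}, Transform. Groups 16 (2011), 27--50.

\bibitem[BT65]{BT65} A. Borel and J. Tits, \emph{Groupes r\'eductifs}, Publ. Math. IH\'ES 27 (1965), 55--150.

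\bibitem[BT71]{BT71} A. Borel and J. Tits, \emph{\'El\'ements unipotents et sous-groupes paraboliques de groupes r\'eductifs I}, Invent. Math. 12 (1971), 95--104.

\bibitem[BGGT]{BGGT} E. Breuillard, B. Green, R. Guralnick and T. Tao, \emph{Strongly dense free subgroups of semisimple algebraic groups}, Israel J. Math. 192 (2012), 347--379.

\bibitem[De]{De} P. Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem[SGA3]{SGA3} M. Demazure and A. Grothendieck, \emph{Sch\'emas en groupes III}, Lecture Notes in Math. 153, Springer, 1970.

\bibitem[Dy]{Dy} T. Dyckerhoff, \emph{The inverse problem of differential Galois theory over the field $\mathbb{R}(z)$}, arXiv:0802.2897.

\bibitem[FW]{FW} R. Feng and M. Wibmer, \emph{Differential Galois groups, specializations and Matzat's conjecture}, arXiv:2209.01581.

\bibitem[FJ]{FJ} M. Fried and M. Jarden, \emph{Field arithmetic}, third edition, Springer, 2008.

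\bibitem[Iw]{Iw} K. Iwasawa, \emph{On solvable extensions of algebraic number fields}, Ann. of Math. 58 (1953), 548--572.

\bibitem[Ja]{Ja} M. Jarden, \emph{Algebraic patching}, Springer, 2011.

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Fundamental groups of rationally connected varieties}, Michigan Math. J. 48 (2000), 359--368; arXiv:math/0003138.

\bibitem[LM]{LM} A. Lubotzky and A. Magid, \emph{Cohomology of unipotent and prounipotent groups}, J. Algebra 74 (1982), 76--95.

\bibitem[PS]{PS} M. van der Put and M. F. Singer, \emph{Galois theory of linear differential equations}, Springer, 2003.

\bibitem[SW]{SW} T. Serafini and M. Wibmer, \emph{The regular singular inverse problem in differential Galois theory}, arXiv:2501.07993.

\bibitem[Ti]{Ti} J. Tits, \emph{Free subgroups in linear groups}, J. Algebra 20 (1972), 250--270.

\bibitem[Wi]{Wi} M. Wibmer, \emph{Regular singular differential equations and free proalgebraic groups}, Bull. Lond. Math. Soc. 56 (2024).

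\end{thebibliography}
\end{document}
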